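\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Set}{\m{Set}}
\newcommand{\El}{\m{El}\,}
\newcommand{\Pred}{\m{Pred}\,}
\newcommand{\Form}{\m{Form}\,}
\newcommand{\Sat}{\m{Sat}\,}
\newcommand{\ext}[1]{\lvert #1\rvert}
\newcommand{\sat}[2]{\lVert #1\rVert_{#2}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket_P}

\title{(Deep) Induction Rules for Truly Nested GADTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deep induction rule carries predicates through every layer of a data
structure. Such rules are known for nested types, even those that occur
in their own indices, and for GADTs that do not so occur. Johann and
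Ghiorzi left open the remaining case of truly nested GADTs. We settle it
by showing that every GADT admits a deep induction rule with exactly
their induction hypotheses. There is no restriction on nesting, on
return types, or on the predicate being proved. Only the predicate
lifting changes. The new lifting agrees with the known ones on the known
classes and yields structural induction. For intensional proof-relevant
predicates it is the largest lifting for which the rule is sound. We
also show that a change is unavoidable: there is a truly nested GADT for
which every lifting satisfying the usual constructor equations makes the
rule unsound.
\end{abstract}

\section{Introduction}\label{sec:intro}

What can conveniently be proved about a data type in a proof assistant
depends on the induction rule that comes with it. A structural rule
supplies hypotheses for the immediate recursive arguments of a
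constructor. This is too little when recursive occurrences lie inside
other structures, as they do in the type of bushes~\cite{bm98}. In
Agda-like notation, with type variables implicitly quantified, this is
\[\begin{array}{l}
\m{data\ Bush} : \Set\to\Set\ \m{where}\\
\quad\m{bnil} : \m{Bush}\,A\\
\quad\m{bcons} : A\to\m{Bush}\,(\m{Bush}\,A)\to\m{Bush}\,A
\end{array}\]
A type that occurs in one of its own indices is called \emph{truly
nested}. \emph{Deep induction}, due to Johann and Polonsky~\cite{jp20},
handles such types by letting the predicate $P$ being proved take as an
argument a custom predicate $Q$ on the data. The hypothesis for the
tail of a bush can then be $P\,(P\,Q)$, which speaks about both the
outer bush and the inner ones.

Johann and Ghiorzi~\cite{jg22} extended deep induction to generalized
algebraic data types (GADTs), whose constructors may return structured
instances of the type being declared. Their theorem excludes true
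nesting. They showed that their soundness proof breaks down for a
constructor of type $G\,(G\,A)\to G\,(A\times A)$, because it calls for
a map function that the predicate lifting of a GADT need not have. They
left open whether truly nested GADTs have deep induction rules at all.

This paper shows that they do. We allow arbitrary mutually recursive
declarations built from containers, arrows, and the types being
declared. The latter may occur inside their own indices, inside other
GADTs, and inside return indices. Our results are as follows.
\begin{itemize}
\item Every such GADT admits a deep induction rule with the induction
hypotheses of~\cite{jg22}, for arbitrary $P$
(Theorem~\ref{thm:main}). The rule yields structural induction at all
types (Theorem~\ref{thm:struct}).
\item The lifting in this rule agrees with those of~\cite{jp20}
and~\cite{jg22} on the classes treated there
(Theorem~\ref{thm:agree}).
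\item For intensional predicates no larger lifting is sound. If the data
are also strictly positive, our lifting is the intersection of all
solutions of the lifting equations of~\cite{jg22}. The rule
of~\cite{jg22} is then sound, unchanged, whenever those equations
determine the lifting (Theorem~\ref{thm:opt}).
\item In general the rule of~\cite{jg22} is unsound for truly nested
GADTs (Theorem~\ref{thm:no}). For intensional predicates and strictly
positive data, the polynomial return indices that are always safe for it
are exactly those with no repeated variable
(Theorems~\ref{thm:agree} and~\ref{thm:sharp}).
\end{itemize}
Table~\ref{tab} gives an overview. The main idea is to leave a predicate
such as $P\,Q$ unevaluated while the lifting is computed, and to
substitute the actual $P$ only at the end. No map function is then
needed.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
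\hline
Data types & Examples & Rule with usual lifting & Rule with our lifting\\
\hline\hline
(Truly) nested types & $\m{Bush}$ & sound~\cite{jp20} & equivalent\\
GADTs, not truly nested & $\m{Seq}$ & sound~\cite{jg22} & equivalent\\
GADTs with linear returns & $\m{Seq}$ with $\m{join}$ &
sound (Thm.~\ref{thm:agree}) & equivalent\\
All GADTs & $\m{E}$, $\m{Tm}$ & can fail (Thm.~\ref{thm:no}) &
sound (Thm.~\ref{thm:main})\\
\hline
\end{tabular}
\caption{Deep induction rules. The third row is case~(c) of
Section~\ref{sec:agree}.}\label{tab}
\end{table}

Section~\ref{sec:review} recalls the known rules and
Section~\ref{sec:gadts} fixes our setting. Section~\ref{sec:examples}
treats two examples, which Section~\ref{sec:framework} generalizes.
Section~\ref{sec:negative} contains the negative results.
Section~\ref{sec:case} uses deep induction to prove termination for a
language that generates and runs code. Our proofs are semantic. They
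take place in set theory with choice and have not been mechanized.

\medskip
\noindent\textbf{Additional Related Work}\quad
The closest precedent for our method is due to Fu and
Selinger~\cite{fs23}. They obtain folds and induction principles for
examples of truly nested types by indexing over type expressions, such
as $\m{Bush}^n A$. Our formal predicates adapt this idea. For GADTs the
expressions must also be compared with one another, so we work with
expressions for predicates rather than for types. Sieczkowski et
al.~\cite{sssb24} account for the equality constraints of GADTs by
interpreting types in two stages, and our delayed evaluation is similar
in spirit. Giving a lifting one rule for each data constructor follows
the parametricity translation of Bernardy et al.~\cite{bjp12}.

Matthes~\cite{mat09} gives an induction principle for truly nested types
in intensional type theory. Tassi~\cite{tas19} derives induction rules
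from unary parametricity, without true nesting. Cagne and
Johann~\cite{cj24} obtain relational liftings of GADTs that preserve
inclusions by passing to completions. Johann and Morehouse~\cite{jm25}
extend deep induction to types with term indices, a direction that we do
not pursue. We know of no earlier deep induction rule for truly nested
GADTs, and of no earlier proof that the expected rule is unsound.

\section{Deep Induction for Nested Types and GADTs}\label{sec:review}

A deep induction rule for $G$ has two ingredients. The first is an
\emph{induction hypothesis} for each constructor. For $\m{bcons}$,
omitting type arguments, it is
\[Q\,a\to P\,(P\,Q)\,b\to P\,Q\,(\m{bcons}\,a\,b)\]
The second is a \emph{predicate lifting} $G^\wedge$, which turns a
predicate on $A$ into one on $G\,A$. For bushes,
\[\m{Bush}^\wedge Q\ \m{bnil}=\top\qquad\quad
\m{Bush}^\wedge Q\,(\m{bcons}\,a\,b)
=Q\,a\times\m{Bush}^\wedge(\m{Bush}^\wedge Q)\,b\]
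The rule says that $G^\wedge Q\,y$ implies $P\,Q\,y$ whenever $P$
satisfies the induction hypotheses.

For a GADT such as
\[\begin{array}{l}
\m{data\ Seq} : \Set\to\Set\ \m{where}\\
\quad\m{const} : A\to\m{Seq}\,A\\
\quad\m{pair} : \m{Seq}\,A\to\m{Seq}\,B\to\m{Seq}\,(A\times B)
\end{array}\]
the lifting of~\cite{jg22} constrains predicates in the way that the
constructors constrain types. Write $\m{Pair}^\wedge R\,R'$ for the
predicate sending $(a,b)$ to $R\,a\times R'\,b$. Then
\[\m{Seq}^\wedge Q\,(\m{pair}\,s\,t)=\exists R\,R'.\
(Q=\m{Pair}^\wedge R\,R')\times\m{Seq}^\wedge R\,s
\times\m{Seq}^\wedge R'\,t\]
where predicates are compared pointwise.

To prove the rule for bushes sound, one weakens
$\m{Bush}^\wedge(\m{Bush}^\wedge Q)$ to $\m{Bush}^\wedge(P\,Q)$ and
then recurses. This uses monotonicity of $\m{Bush}^\wedge$. The equality
in its definition prevents $\m{Seq}^\wedge$ from being monotone. So the
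argument fails as soon as we add a constructor such as
$\m{join}:\m{Seq}\,(\m{Seq}\,A)\to\m{Seq}\,A$.

\section{(Truly Nested) GADTs}\label{sec:gadts}

\subsection{Declarations and Their Models}

We fix a set of \emph{type formers}, each of finite arity. They are of
three kinds: the arrow $\m{Arr}$, also written $\to$; \emph{containers}
$H$; and \emph{declared formers} $G$. The first two kinds are
\emph{auxiliary} and are ranged over by $T$. An $n$-ary
container~\cite{aag05} has a set of shapes $s$ and, for each shape, sets
of positions $\m{Pos}_1\,s,\dots,\m{Pos}_n\,s$. Products, sums, and lists
are containers, and we read the auxiliary functors of~\cite{jg22} as
containers. Nullary containers are \emph{base types}. They include the
type $1$, whose element is $\m{tt}$.

An \emph{expression} is a term built from formers and type variables,
and a \emph{type} is a closed expression. Types are thus equal only when
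they are syntactically identical, as in~\cite{jg22}. An expression is
\emph{plain} if it contains no declared former. A \emph{signature} is a
set of data constructors
\begin{equation}\label{eq:con}
c:\forall\ol\beta.\ F\to G\,\ol K
\end{equation}
where $F$ and $\ol K$ are arbitrary expressions in the variables
$\ol\beta$. Overlines denote finite lists, and operations and relations
apply to them componentwise. If $c$ has several arguments then $F$ is
their product, and if it has none then $F=1$. Whenever $c$ is in scope,
$F$, $G$, and $\ol K$ refer to its type~\eqref{eq:con}.

A \emph{model} assigns to every type $A$ a set $\El A$ of values such
that:
\begin{itemize}
\item $\El(H\,\ol A)$ is the set of tuples $(s,f_1,\dots,f_n)$ with
$f_i:\m{Pos}_i\,s\to\El A_i$. We call the values of $f_i$ the
\emph{$i$-entries} of the tuple.
\item $\El(A\to A')$ is the set of functions from $\El A$ to $\El A'$.
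\item Every element of $\El(G\,\ol A)$ is a triple $(c,\ol B,x)$, written
$c_{\ol B}\,x$, where $c$ is a constructor for $G$,
$\ol K[\ol B]=\ol A$, and $x\in\El F[\ol B]$.
\end{itemize}
Functions are identified with their graphs. The entries of a tuple, the
arguments and results of a function, and the argument $x$ of
$c_{\ol B}\,x$ therefore have smaller set-theoretic \emph{rank} than the
value itself. All our inductions on values are on rank. We call $A$
\emph{empty} if $\El A=\emptyset$.

We cannot require that every triple be present. For a constructor of
type $\beta\to G\,1$, the instance $\beta=(G\,1\to1+1)$ would contradict
Cantor's theorem. We can, however, always include all strictly positive
instances. The \emph{strictly positive} types are generated by three
clauses: $G\,\ol A$ is strictly positive for arbitrary $\ol A$; so is
$H\,\ol A$ if each $A_i$ is; and so is $D\to A$ if $D$ is plain and $A$
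is strictly positive. A model is \emph{positive} if $F[\ol B]$ is
strictly positive for every $c_{\ol B}\,x$ in it.

Every signature has a \emph{standard model}, which contains exactly the
triples with $F[\ol B]$ strictly positive. To construct it, let $X$ be a
family of sets indexed by the types $G\,\ol A$. The first two clauses in
the definition of a model extend $X$ to an assignment $\m{El}_X$ on all
types. Let $\lambda$ be an infinite regular cardinal larger than every
set of positions and every $\El D$ with $D$ plain. By induction on a
strictly positive type $A$, the set $\m{El}_X A$ is monotone in $X$ and
preserves unions of increasing $\lambda$-chains. The same then holds for
the operator
\[\Phi(X)_{G\ol A}=\{\,c_{\ol B}\,x\mid\ol K[\ol B]=\ol A,\
F[\ol B]\text{ is strictly positive},\ x\in\m{El}_XF[\ol B]\,\}\]
Iterating $\Phi$ for $\lambda$ steps from the empty family gives a fixed
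point, which is the standard model. Unless we say otherwise, our results
hold in all models, positive or not.

\subsection{Predicates}

The liftings of~\cite{jg22} test predicates for equality, so it matters
when two predicates are equal. We keep this choice abstract. Each
auxiliary former acts on subsets: $H^\flat\,\ol X$ is the set of values
whose $i$-entries lie in $X_i$ for all $i$, and
$\m{Arr}^\flat X\,X'$ is the set of functions mapping $X$ into $X'$.

A \emph{predicate system} for a model consists of pairwise disjoint sets
$\Pred A$, an \emph{extension} $\ext Q\subseteq\El A$ for each
$Q\in\Pred A$, and operations $T^\wedge:\Pred\ol A\to\Pred(T\,\ol A)$
for the auxiliary formers, such that
\begin{equation}\label{eq:aux}
\ext{T^\wedge\,\ol Q}=T^\flat\,\ext{\ol Q}
\end{equation}
We also require that every subset of $\El A$ be an extension, and that
an empty type carry just one predicate. There are three main examples.
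In the last two, $\mathcal V$ is a Grothendieck universe containing the
model.
\begin{itemize}
\item \emph{Subsets.} Predicates are subsets of $\El A$, and
$T^\wedge=T^\flat$.
\item \emph{Proof-relevant predicates.} Predicates are functions
$Q:\El A\to\mathcal V$, and $v\in\ext Q$ iff $Q\,v$ is inhabited. We put
$H^\wedge\,\ol Q\,(s,\ol f)=\prod_i\prod_pQ_i\,(f_i\,p)$ and
$\m{Arr}^\wedge Q\,Q'f=\prod_a(Q\,a\to Q'(f\,a))$.
\item \emph{Named predicates.} These are as in the previous example,
except that $Q\,v$ is a pair of a name and a set of proofs, both in
$\mathcal V$. The name of $T^\wedge\,\ol Q\,v$ is $(T,\ol Q)$. This
models a proof assistant in which liftings are declared as data types
and separately declared types are different.
\end{itemize}
A system is \emph{injective} if $T^\wedge$ is injective on $\Pred\ol A$
whenever $T\,\ol A$ is nonempty. It is \emph{intensional} if it is
injective and there is an infinite cardinal $\kappa$ such that each
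$\Pred A$ has at most $\kappa$ elements, while each subset of a nonempty
$\El(G\,\ol A)$ is the extension of $\kappa$ predicates. Named predicates
are intensional, with $\kappa$ the cardinality of $\mathcal V$.

\subsection{Induction Hypotheses and Lifting Equations}

A \emph{candidate} $P$ is an arbitrary family of functions
$P_G:\Pred\ol A\to\Pred(G\,\ol A)$, one for each type $G\,\ol A$. Given
an expression $F$ and $\ol R\in\Pred\ol B$, we obtain a predicate
$F^P\ol R$ on $F[\ol B]$ by reading each variable $\beta_j$ as $R_j$,
each $T$ as $T^\wedge$, and each $G$ as $P_G$. If $F$ is plain, this does
not depend on $P$ and we write $F^\wedge\ol R$.

We call $P$ \emph{inductive} if, for all $c_{\ol B}\,x$ in the model and
all $\ol R\in\Pred\ol B$,
\begin{equation}\label{eq:ih}
x\in\ext{F^P\ol R}\quad\Longrightarrow\quad
c_{\ol B}\,x\in\ext{P_G\,(\ol K^P\ol R)}
\end{equation}
This is the induction hypothesis $\m{dIndC}$
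of~\cite[Section~5]{jg22}, after substituting away its two equality
premises. We call a candidate $L$ a \emph{solution} if it satisfies the
lifting equations of~\cite{jg22} up to logical equivalence:
\begin{equation}\label{eq:sol}
c_{\ol B}\,x\in\ext{L_G\,\ol Q}\quad\Longleftrightarrow\quad
\exists\ol R\in\Pred\ol B.\ \ \ol Q=\ol K^L\ol R\ \text{ and }\
x\in\ext{F^L\ol R}
\end{equation}
Every solution is inductive.

Finally, a \emph{lifting} $\Lambda$ assigns a subset
$\Lambda_G\,\ol Q\subseteq\El(G\,\ol A)$ to each $\ol Q\in\Pred\ol A$.
The \emph{deep induction rule} for $\Lambda$ is the statement
\begin{equation}\label{eq:rule}
\Lambda_G\,\ol Q\subseteq\ext{P_G\,\ol Q}\qquad
\text{for all inductive $P$, all $G$, and all $\ol Q$}
\end{equation}
and the rule is \emph{sound} if this statement is true. For
proof-relevant predicates, choice turns these inclusions into a witness
for the rule. A candidate $L$ gives the lifting
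$\ol Q\mapsto\ext{L_G\,\ol Q}$. The rule of~\cite{jg22} is the rule for a
solution.

\section{(Deep) Induction for Truly Nested GADTs}\label{sec:examples}

Before giving the general construction we illustrate it on two examples.

\subsection{(Deep) Induction for $\m{Twin}$}\label{sec:twin}

We begin with the constructor from~\cite[Section~6]{jg22}, together with
a second one that makes the type inhabited:
\[\begin{array}{l}
\m{data\ Twin} : \Set\to\Set\ \m{where}\\
\quad\m{leaf} : A\to\m{Twin}\,A\\
\quad\m{twin} : \m{Twin}\,(\m{Twin}\,A)\to\m{Twin}\,(A\times A)
\end{array}\]
The induction hypotheses are
\[\m{cleaf}:Q\,a\to P\,Q\,(\m{leaf}\,a)\qquad
\m{ctwin}:P\,(P\,Q)\,x\to P\,(\m{Pair}^\wedge Q\,Q)\,(\m{twin}\,x)\]
We introduce \emph{formal predicates}
$\pi::=Q\mid\m{Pair}^*\pi\,\pi'\mid\m{Twin}^*\pi$, and identify
$\m{Pair}^*Q\,Q'$ with $\m{Pair}^\wedge Q\,Q'$. The value $\ev\pi$ is
obtained by reading $\m{Pair}^*$ as $\m{Pair}^\wedge$ and $\m{Twin}^*$
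as $P$. Satisfaction of a formal predicate does not mention $P$. It is
generated by
\[\begin{array}{lll}
\m{atom}&:&Q\,a\to\Sat Q\,a\\
\m{both}&:&\Sat\pi\,a\to\Sat\pi'\,b\to\Sat(\m{Pair}^*\pi\,\pi')\,(a,b)\\
\m{sleaf}&:&\Sat\pi\,a\to\Sat(\m{Twin}^*\pi)\,(\m{leaf}\,a)\\
\m{stwin}&:&\Sat(\m{Twin}^*(\m{Twin}^*\pi))\,x\to
\Sat(\m{Twin}^*(\m{Pair}^*\pi\,\pi))\,(\m{twin}\,x)
\end{array}\]
The nesting now takes place in the index $\pi$, and $\m{Sat}$ is an
ordinary inductive family. We can therefore define
$\m{dInd}:\Sat\pi\,v\to\ev\pi\,v$ by structural recursion:
\[\begin{array}{ll}
\m{dInd}\,(\m{atom}\,q)=q&
\m{dInd}\,(\m{both}\,h\,h')=(\m{dInd}\,h,\m{dInd}\,h')\\
\m{dInd}\,(\m{sleaf}\,h)=\m{cleaf}\,(\m{dInd}\,h)\qquad&
\m{dInd}\,(\m{stwin}\,h)=\m{ctwin}\,(\m{dInd}\,h)
\end{array}\]
At $\pi=\m{Twin}^*Q$ this is a deep induction rule whose lifting is
$\Sat(\m{Twin}^*Q)$.

\subsection{(Deep) Induction for $\m E$}\label{sec:E}

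Our second example combines nesting with an equality constraint:
\begin{equation}\label{eq:E}
\begin{array}{l}
\m{data\ E} : \Set\to\Set\to\Set\ \m{where}\\
\quad\m{val} : A\to\m E\,A\,B\\
\quad\m{same} : \m E\,A\,A\\
\quad\m{wrap} : \m E\,A\,(\m E\,B\,B)\to\m E\,A\,B
\end{array}
\end{equation}
Proceeding as before, $\m{same}$ satisfies $\m E^*\pi\,\rho$ iff
$\pi=\rho$. Hence $\m{wrap}\,\m{same}$ satisfies $\m E^*\pi\,\rho$ iff
$\pi=\m E^*\rho\,\rho$, and the rule concludes
$P\,(P\,Q\,Q)\,Q\,(\m{wrap}\,\m{same})$. The rule for a solution $L$
would instead conclude $P\,(L\,Q\,Q)\,Q\,(\m{wrap}\,\m{same})$. We will
see in Section~\ref{sec:negative} that this is unsound.

\section{The General Framework}\label{sec:framework}

Throughout this section we fix a signature, a model, and a predicate
system.

\subsection{The Lifting and the Rule}\label{sec:rule}

We define the set $\Form A$ of \emph{formal predicates} by recursion on
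$A$. It contains $\Pred A$, whose elements we now call \emph{concrete}.
If $A$ is empty, it contains nothing else. If $A=S\,\ol A$ is nonempty,
it also contains a new element $S\langle\ol\rho\rangle$ for each
$\ol\rho\in\Form\ol A$, provided that $S$ is declared or some $\rho_i$
is not concrete. By induction, every formal predicate on a plain type is
concrete. Each former $S$ acts on formal predicates by
\[S^*\ol\rho=\begin{cases}
\text{the unique predicate on }S\,\ol A&\text{if $S\,\ol A$ is empty}\\
S^\wedge\ol\rho&\text{if $S$ is auxiliary and $\ol\rho$ is concrete}\\
S\langle\ol\rho\rangle&\text{otherwise}
\end{cases}\]
Composing these operations gives $F^*\ol\sigma\in\Form F[\ol B]$ for
every expression $F$ and all $\ol\sigma\in\Form\ol B$. If $F$ is plain
and $\ol R$ is concrete, then $F^*\ol R=F^\wedge\ol R$.

A candidate $P$ evaluates formal predicates by
\[\ev Q=Q\qquad\ev{T\langle\ol\rho\rangle}=T^\wedge\ev{\ol\rho}\qquad
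\ev{G\langle\ol\rho\rangle}=P_G\,\ev{\ol\rho}\]
The last two equations also hold for $T^*\ol\rho$ and $G^*\ol\rho$, since
an empty type has only one predicate. By induction on $F$, therefore,
\begin{equation}\label{eq:hom}
\ev{F^*\ol\sigma}=F^P\ev{\ol\sigma}
\end{equation}

We next define satisfaction. In a model that is not positive, a stored
function may have a domain that mentions $G$. To cover this case we
allow a set $\Gamma$ of \emph{assumptions}, which are pairs of a formal
predicate and a value. For $\pi\in\Form A$ and $v\in\El A$, we define
$v\in\sat\pi\Gamma$ by recursion on the rank of $v$, for all $A$ and
$\pi$ at once:
\begin{itemize}
\item $v\in\sat Q\Gamma$ iff $v\in\ext Q$.
\item $v\in\sat{H\langle\ol\rho\rangle}\Gamma$ iff, for all $i$, every
$i$-entry of $v$ lies in $\sat{\rho_i}\Gamma$.
\item $f\in\sat{\m{Arr}\langle\rho,\rho'\rangle}\Gamma$ iff
$f\,a\in\sat{\rho'}\Gamma$ for all $a\in\sat\rho\Gamma$.
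\item $c_{\ol B}\,x\in\sat{G\langle\ol\rho\rangle}\Gamma$ iff either
$(G\langle\ol\rho\rangle,c_{\ol B}\,x)\in\Gamma$, or there is
$\ol\sigma\in\Form\ol B$ with $\ol\rho=\ol K^*\ol\sigma$ and
$x\in\sat{F^*\ol\sigma}\Gamma$. We call such a $\ol\sigma$ a
\emph{witness}.
\end{itemize}
From the first three clauses and~\eqref{eq:aux} we get, in all cases of
the definition of $T^*$,
\begin{equation}\label{eq:comp}
\sat{T^*\ol\rho}\Gamma=T^\flat\,\sat{\ol\rho}\Gamma
\end{equation}
Our lifting is defined on all formal predicates, and so in particular on
concrete ones, by
\[G^\sharp\,\ol\rho=\bigcap_\Gamma\ \sat{G^*\ol\rho}\Gamma\]

In a positive model the assumptions can be ignored. Indeed, for $\pi$ on
a strictly positive type, $v\in\sat\pi\emptyset$ implies
$v\in\sat\pi\Gamma$, by induction on the rank of $v$. The first clause
does not involve $\Gamma$. In the second, the entries have strictly
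positive types. In the third, so do the results, and $\rho$ is concrete
because the domain is plain. In the fourth we keep the same witness,
since $F[\ol B]$ is strictly positive. This proves:

\begin{lemma}\label{lem:pos}
In a positive model, $G^\sharp\,\ol\rho=\sat{G^*\ol\rho}\emptyset$.
\end{lemma}

\noindent
Thus in the standard model the lifting is given by one rule for each
constructor, as in Section~\ref{sec:twin}.

We now prove soundness in an arbitrary model. Let $P$ be inductive, and
take $\Gamma=\{(\pi,v)\mid v\in\ext{\ev\pi}\}$. We claim that
\begin{equation}\label{eq:key}
v\in\sat\pi\Gamma\quad\Longleftrightarrow\quad v\in\ext{\ev\pi}
\end{equation}
for all $\pi$ and $v$. The proof is by induction on the rank of $v$.
\begin{itemize}
\item If $\pi$ is concrete, both sides say that $v\in\ext\pi$.
\item If $\pi=T\langle\ol\rho\rangle$, the left side says that
$v\in T^\flat\sat{\ol\rho}\Gamma$. By~\eqref{eq:aux}, the right side says
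that $v\in T^\flat\ext{\ev{\ol\rho}}$. These conditions test only the
entries of $v$, or its arguments and results. Since these have smaller
rank, the conditions are equivalent.
\item If $\pi=G\langle\ol\rho\rangle$ and $v=c_{\ol B}\,x$, the right
side says that $(\pi,v)\in\Gamma$. So it suffices to show that the right
side holds when there is a witness $\ol\sigma$. The induction hypothesis
for $x$ and~\eqref{eq:hom} give $x\in\ext{F^P\ev{\ol\sigma}}$.
By~\eqref{eq:ih}, $v\in\ext{P_G\,(\ol K^P\ev{\ol\sigma})}$.
By~\eqref{eq:hom} again,
$\ol K^P\ev{\ol\sigma}=\ev{\ol K^*\ol\sigma}=\ev{\ol\rho}$. Hence
$v\in\ext{\ev\pi}$.
\end{itemize}
Taking $\pi=G^*\ol\rho$ in~\eqref{eq:key} gives our main result.

\begin{theorem}\label{thm:main}
For every signature, model, and predicate system, the deep induction
rule~\eqref{eq:rule} is sound for the lifting $G^\sharp$. More
generally, $G^\sharp\,\ol\rho\subseteq\ext{P_G\,\ev{\ol\rho}}$ for every
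inductive $P$ and all formal predicates $\ol\rho$.
\end{theorem}

\subsection{Primitive Data and Structural Induction}

A rule is useful only if its premise can be established. We show that
$G^\sharp$ holds of a value whenever the custom predicates hold of the
primitive data in it.

Choose a predicate $\theta_b$ on each base type $b$, with
$\theta_b=b^\wedge$ if $b$ occurs in the type of a constructor. For all
other types put $\theta_{S\ol A}=S^*\theta_{\ol A}$. Then $\theta_D$ is
concrete when $D$ is plain, and for every constructor we have
\begin{equation}\label{eq:theta}
\theta_{F[\ol B]}=F^*\theta_{\ol B}\qquad\qquad
\theta_{\ol K[\ol B]}=\ol K^*\theta_{\ol B}
\end{equation}
We define the \emph{primitive data} of a value $v$ of type $A$ by
recursion on rank. If $A$ is plain, the only primitive datum is $v:A$.
Otherwise the primitive data are those of the entries of $v$ if $v$ is a
tuple, those of its results if it is a function, and those of $x$ if
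$v=c_{\ol B}\,x$.

Suppose that every primitive datum $w:D$ of $v$ lies in
$\ext{\theta_D}$. Then $v\in\sat{\theta_A}\Gamma$ for all $\Gamma$, by
induction on rank. If $A$ is plain, this is the assumption. If
$A=T\,\ol A$ is not plain, it follows from~\eqref{eq:comp} and the
induction hypothesis for the entries or results of $v$. If
$v=c_{\ol B}\,x$, then~\eqref{eq:theta} and the induction hypothesis for
$x$ show that $\theta_{\ol B}$ is a witness.

In particular we may take $\theta_b=b^\wedge$ for all $b$. Then
$\theta_A=A^*$, where we regard $A$ as an expression with no variables.
By~\eqref{eq:aux} we have $\ext{\theta_D}=\El D$ for plain $D$, so the
condition on primitive data always holds. If $P$ is inductive,
\eqref{eq:key} and~\eqref{eq:hom} now give $\ext{A^P}=\El A$. We have
shown:

\begin{theorem}\label{thm:struct}
If every primitive datum $w:D$ of $y\in\El(G\,\ol A)$ lies in
$\ext{\theta_D}$, then $y\in G^\sharp\,\theta_{\ol A}$. Moreover, if $P$
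is inductive then the predicates $\ol A^P$ hold everywhere, and so does
$P_G\,(\ol A^P)$.
\end{theorem}

The second statement is structural induction. For subsets it says that
$P_G$, applied to constantly true predicates, is constantly true. For
proof-relevant predicates it uses $\m{Pair}^\wedge\top\,\top$ rather than
$\top$ at a product type, and similarly at other types. It therefore
needs no identifications of the kind postulated
in~\cite[Section~7]{jg22}.

\subsection{Comparison with the Usual Liftings}\label{sec:agree}

We show next that every solution agrees with $G^\sharp$ in each of three
cases. The conditions on $F$ and $\ol K$ apply to all constructors.
\begin{itemize}
\item[(a)] $\ol K$ is plain, and so are all domains of arrows and all
arguments of declared formers in $F$.
\item[(b)] $\ol K$ is a list of distinct variables, and $F$ contains no
arrow.
\item[(c)] $\ol K$ is plain and \emph{linear}, i.e., no variable occurs
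twice in it. The model is positive and the predicate system is
injective.
\end{itemize}
Case~(a) contains the GADTs of~\cite{jg22}, and case~(b) contains the
truly nested types. Case~(c) allows arbitrary nesting and includes
$\m{Seq}$ with $\m{join}$.

Let $L$ be a solution. Theorem~\ref{thm:main} gives
$G^\sharp\,\ol Q\subseteq\ext{L_G\,\ol Q}$. For the converse, fix
$\Gamma$. For $Q$ and $\pi$ on the same type and an ordinal $\alpha$,
write $Q\le_\alpha\pi$ if every element of $\ext Q$ of rank less than
$\alpha$ lies in $\sat\pi\Gamma$. We must show that
$L_G\,\ol Q\le_\alpha G^*\ol Q$ for all $\alpha$. By~\eqref{eq:aux}
and~\eqref{eq:comp},
\begin{equation}\label{eq:mono}
\ol Q\le_\alpha\ol\pi\ \Rightarrow\ H^\wedge\ol Q\le_\alpha H^*\ol\pi
\qquad\quad
Q'\le_\alpha\pi\ \Rightarrow\
\m{Arr}^\wedge Q\,Q'\le_\alpha\m{Arr}^*Q\,\pi
\end{equation}

In case~(a) we use induction on $\alpha$, for all $G$ and $\ol Q$ at
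once. Let $c_{\ol B}\,x\in\ext{L_G\,\ol Q}$ have rank $\gamma<\alpha$,
and take $\ol R$ as in~\eqref{eq:sol}. Since $\ol K$ is plain,
$\ol Q=\ol K^*\ol R$. Also $F^L\ol R\le_\gamma F^*\ol R$, by induction
on $F$. For a plain subexpression the two sides are equal. For a declared
former, whose arguments are plain, we use the outer induction hypothesis
at $\gamma$. In the remaining cases we use~\eqref{eq:mono}. As $x$ has
rank less than $\gamma$, it follows that $\ol R$ is a witness.

In the other two cases we use a further relation $\sqsubseteq_\alpha$
between $\Pred A$ and $\Form A$. In case~(b) it is $\le_\alpha$. In
case~(c) it is defined by recursion on $A$. If $A$ is empty or has the
form $G\,\ol A$, it is again $\le_\alpha$. If $A=T\,\ol A$ is nonempty,
then $Q\sqsubseteq_\alpha\pi$ means that either $Q=\pi$, or
$Q=T^\wedge\ol Q$ and $\pi=T^*\ol\pi$ for some
$\ol Q\sqsubseteq_\alpha\ol\pi$. This relation has four properties.
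\begin{itemize}
\item[(i)] $Q\sqsubseteq_\alpha Q$, and $\sqsubseteq_\alpha$ implies
$\sqsubseteq_\gamma$ for $\gamma\le\alpha$.
\item[(ii)] If $\ol Q\sqsubseteq_\alpha\ol\pi$ and $T$ occurs in some
$F$, then $T^\wedge\ol Q\sqsubseteq_\alpha T^*\ol\pi$.
\item[(iii)] If $c_{\ol B}\,x$ is in the model, then
$\sqsubseteq_\alpha$ implies $\le_\alpha$ on $F[\ol B]$.
\item[(iv)] If $\ol K^\wedge\ol R\sqsubseteq_\alpha\ol\rho$, then
$\ol\rho=\ol K^*\ol\sigma$ for some $\ol\sigma$ with
$\ol R\sqsubseteq_\alpha\ol\sigma$.
\end{itemize}
In case~(b), property~(ii) is~\eqref{eq:mono} and the others are
immediate. In case~(c), properties~(i) and~(ii) follow from the
definition. For~(iii), induction on types shows that
$\sqsubseteq_\alpha$ is equality on plain types. A second induction,
using~\eqref{eq:mono}, shows that it implies $\le_\alpha$ on strictly
positive types.

For~(iv) in case~(c), put $\sigma_j=R_j$ if $\beta_j$ does not occur in
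$\ol K$. By linearity, disjoint subexpressions of $\ol K$ share no
variables. So we may treat a single expression $K$ with
$K^\wedge\ol R\sqsubseteq_\alpha\rho$, by induction on $K$. If
$K=\beta_j$, put $\sigma_j=\rho$. If $\rho=K^\wedge\ol R$, as must happen
at an empty type, put $\sigma_j=R_j$ for all variables of $K$. Otherwise
$K=T\,\ol J$, and we have $K^\wedge\ol R=T^\wedge\ol Q$ and
$\rho=T^*\ol\pi$ with $\ol Q\sqsubseteq_\alpha\ol\pi$. Injectivity gives
$\ol Q=\ol J^\wedge\ol R$, so the induction hypothesis applies to each
$J_i$.

We now prove, by induction on $\alpha$ and for all $G$ at once, that
\[\ol Q\sqsubseteq_\alpha\ol\rho\quad\Longrightarrow\quad
L_G\,\ol Q\le_\alpha G^*\ol\rho\]
Let $c_{\ol B}\,x\in\ext{L_G\,\ol Q}$ have rank $\gamma<\alpha$, and take
$\ol R$ as in~\eqref{eq:sol}. By~(iv) and~(i),
$\ol\rho=\ol K^*\ol\sigma$ with $\ol R\sqsubseteq_\gamma\ol\sigma$. Then
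$F^L\ol R\sqsubseteq_\gamma F^*\ol\sigma$ by induction on $F$, using~(ii)
at auxiliary formers and the outer induction hypothesis at declared
ones. By~(iii), $x\in\sat{F^*\ol\sigma}\Gamma$, so $\ol\sigma$ is a
witness. Taking $\ol\rho=\ol Q$ completes the proof of the following
theorem.

\begin{theorem}\label{thm:agree}
In each of the cases (a), (b), and (c), every solution $L$ satisfies
$\ext{L_G\,\ol Q}=G^\sharp\,\ol Q$ for all $G$ and $\ol Q$. In
particular, the deep induction rule for $L$ is sound.
\end{theorem}

\subsection{Optimality}

Assume now that the predicate system is intensional. We show that every
value outside $G^\sharp\,\ol Q$ lies outside $\ext{P_G\,\ol Q}$ for some
inductive $P$. The idea is that there are enough concrete predicates to
serve as names for all the formal ones.

Fix $\Gamma$ and a finite set $Z$ of concrete predicates. We first
construct bijections $d:\Pred A\to\Form A$ such that
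\begin{equation}\label{eq:d}
\sat{d\,Q}\Gamma=\ext Q\qquad\quad
d\,(T^\wedge\ol Q)=T^*(d\,\ol Q)\qquad\quad
d\,Q=Q\ \text{ for }Q\in Z
\end{equation}
We may assume that whenever $Z$ contains a predicate $T^\wedge\ol Q$ on a
nonempty type, it contains each $Q_i$. Closing $Z$ in this way keeps it
finite, because $\ol Q$ is unique and its types are smaller. We define
$d$ by recursion on $A$.
\begin{itemize}
\item If $A$ is empty, $d$ is the identity.
\item Let $A=T\,\ol A$ be nonempty. Then $T^\wedge$ is injective, and
hence so is $T^*$. The second equation of~\eqref{eq:d} therefore defines
a bijection from the image of $T^\wedge$ to the image of $T^*$. The
latter image consists of the former together with all non-concrete
elements of $\Form A$. So the two images have the same complement, on
which we let $d$ be the identity. The first equation follows
from~\eqref{eq:aux} and~\eqref{eq:comp}, and the third from the closure
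of $Z$.
\item Let $A=G\,\ol A$ be nonempty. By induction on types, $\Form A$ has
at most $\kappa$ elements. So for each $X\subseteq\El A$, the set
$\{Q\mid\ext Q=X\}$ and its superset $\{\pi\mid\sat\pi\Gamma=X\}$ both
have $\kappa$ elements. We choose a bijection between them that fixes the
finitely many elements of $Z$ in the first, and let $d$ be the union of
these bijections.
\end{itemize}

Define a candidate by $P_G\,\ol Q=d^{-1}(G^*(d\,\ol Q))$.
By~\eqref{eq:d} and induction on expressions,
$d\,(F^P\ol R)=F^*(d\,\ol R)$ for every expression $F$. Moreover,
$\ext{P_G\,\ol Q}=\sat{G^*(d\,\ol Q)}\Gamma$. Every $\ol\sigma$ is
$d\,\ol R$ for a unique $\ol R$, and for these we have
\[d\,\ol Q=\ol K^*\ol\sigma\ \text{ and }\ x\in\sat{F^*\ol\sigma}\Gamma
\quad\Longleftrightarrow\quad
\ol Q=\ol K^P\ol R\ \text{ and }\ x\in\ext{F^P\ol R}\]
The fourth clause in the definition of satisfaction now shows that $P$
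satisfies~\eqref{eq:sol} from right to left, so $P$ is inductive. If
$\Gamma=\emptyset$, it shows that $P$ is a solution.

Suppose that $y\notin G^\sharp\,\ol Q$. Choose $\Gamma$ with
$y\notin\sat{G^*\ol Q}\Gamma$, and let $Z$ contain $\ol Q$. The resulting
$P$ has $\ext{P_G\,\ol Q}=\sat{G^*\ol Q}\Gamma$, which omits $y$. In a
positive model we may take $\Gamma=\emptyset$ by Lemma~\ref{lem:pos}, and
then $P$ is a solution. Together with Theorem~\ref{thm:main}, this gives
the two formulas below. For the final assertion, the second formula
shows that solutions that all agree must agree with $G^\sharp$.
Conversely, a solution whose rule is sound is contained in every other
solution, since solutions are inductive.

\begin{theorem}\label{thm:opt}
In an intensional predicate system, solutions exist and
\[G^\sharp\,\ol Q=\bigcap_{P\ \mathrm{inductive}}\ext{P_G\,\ol Q}\]
Thus the deep induction rule is sound for a lifting iff that lifting is
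contained in $G^\sharp$. If the model is positive, then also
\[G^\sharp\,\ol Q=\bigcap_{L\ \mathrm{a\ solution}}\ext{L_G\,\ol Q}\]
and the rule is sound for all solutions iff all solutions have the same
extensions.
\end{theorem}

Some hypothesis on the predicates is needed here. For subsets,
Theorem~\ref{thm:struct} puts the value $\m{wrap}\,\m{same}$ of type
$\m E\,(\m E\,1\,1)\,1$ in $P\,\top\,\top$ for every inductive $P$. But
this value is not in $\m E^\sharp\,\top\,\top$, because the concrete
predicate $\top$ differs from $\m E^*\top\,\top$. Our rule reaches it
only through formal predicates.

\section{Truly Nested GADTs Need Not Admit the Usual Liftings}
\label{sec:negative}

One might hope that a better proof would establish the rule
of~\cite{jg22} for all GADTs, with no change to the lifting. We show that
this is impossible.

Consider the standard model of the GADT $\m E$ from~\eqref{eq:E}, with
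any predicate system. Since every subset is an extension, we can choose
candidates $P_1$ and $P_2$ as follows.
\begin{itemize}
\item $\ext{P_1\,Q\,Q'}$ omits only the values $\m{val}\,a$ with
$a\notin\ext Q$.
\item $\ext{P_2\,Q\,Q'}$ omits $\m{same}$ if $Q\ne Q'$. It omits
$\m{wrap}\,\m{same}$, whose type has the form
$\m E\,(\m E\,B\,B)\,B$, if some $\m{val}\,b\in\El(\m E\,B\,B)$ is not in
$\ext Q$. It omits nothing else.
\end{itemize}
Both are inductive. The only case that is not immediate is the
hypothesis for $P_2$ at $\m{wrap}\,\m{same}$. There, the premise
$\m{same}\in\ext{P_2\,Q\,(P_2\,Q'\,Q')}$ gives $Q=P_2\,Q'\,Q'$, and the
extension of this predicate contains every $\m{val}\,b$.

Suppose that $L$ is inductive and that the rule for $L$ is sound. Let
$\bot$ be a predicate on $1$ with empty extension, and put
$R=L\,\bot\,\bot$. The hypothesis for $\m{same}$ gives
$\m{same}\in\ext{L\,R\,(L\,\bot\,\bot)}$. The hypothesis for $\m{wrap}$
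then gives $\m{wrap}\,\m{same}\in\ext{L\,R\,\bot}$. Applying the rule to
$P_2$, we get $\m{val}\,\m{tt}\in\ext R=\ext{L\,\bot\,\bot}$. Applying it
to $P_1$, we get $\m{tt}\in\ext\bot$. This contradiction proves:

\begin{theorem}\label{thm:no}
In the standard model of $\m E$, with any predicate system, the deep
induction rule is unsound for every inductive candidate, and in
particular for every solution.
\end{theorem}

\noindent
The argument uses only that the constructors preserve $L$. So replacing
a solution by a monotone inductive candidate, which has a map function,
does not help.

The only violation of linearity in $\m E$ is the repeated variable in
the type of $\m{same}$. In fact any repetition suffices. Let $\ol K$ be
\emph{polynomial}, i.e., built from variables, $1$, $\times$, and $+$,
and suppose that $\beta$ occurs in it more than once. Obtain
$\ol J(A,A')$ from $\ol K$ by replacing one occurrence of $\beta$ by
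$A'$, the other occurrences by $A$, and all other variables by $1$.
Declare $\m D$ and $\m E$ by
\[\m{same}:\m D\,\ol K\qquad\m{val}:A\to\m E\,A\,B\qquad
\m{wrap}:\m D\,(\ol J(A,\m E\,B\,B))\to\m E\,A\,B\]
and take any injective predicate system for the standard model.

Define $P_1$ and $P_2$ on $\m{val}$ and $\m{wrap}$ as before. At $\m D$,
let $P_1$ omit nothing, and let $P_2\,\ol Q$ omit $\m{same}$ unless
$\ol Q$ has the form $\ol K^\wedge\ol R$. Again only the hypothesis for
$P_2$ at $\m{wrap}\,\m{same}$ needs checking, and there
$A=\m E\,B\,B$. If this type is empty there is nothing to prove.
Otherwise every subexpression of $\ol J$ has a nonempty type. The premise
gives $\ol J^\wedge(Q,P_2\,Q'\,Q')=\ol K^\wedge\ol R$ for some $\ol R$,
so injectivity gives $Q=R_\beta=P_2\,Q'\,Q'$, as required.

Now let $L$ be inductive and put $R=L_{\m E}\,\bot\,\bot$. Use the
hypothesis for $\m{same}$ with $R$ for $\beta$ and $1^\wedge$ for the
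other variables, and then the hypothesis for $\m{wrap}$. This gives
$\m{wrap}\,\m{same}\in\ext{L_{\m E}\,R\,\bot}$, and soundness of the rule
for $L$ leads to the same contradiction. Linearity in
Theorem~\ref{thm:agree} is therefore sharp:

\begin{theorem}\label{thm:sharp}
For every polynomial $\ol K$ that is not linear, there is a signature in
which one constructor has return indices $\ol K$ and the others return
distinct variables, and for which the following holds. In the standard
model, with any injective predicate system, the deep induction rule is
unsound for every inductive candidate.
\end{theorem}

For subsets, the lifting equations can even be contradictory. Consider
\[\begin{array}{l}
\m{data\ W} : \Set\to\Set\to\Set\ \m{where}\\
\quad\m{same} : \m W\,A\,A\\
\quad\m{flip} : A\to\m W\,(\m W\,A\,B)\,(\m W\,B\,A)\to\m W\,A\,B
\end{array}\]
and suppose that $L$ is a solution in the standard model. We use only
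types of the form $\m W\,A\,A$. By~\eqref{eq:sol},
$\m{same}\in L\,Q\,Q'$ iff $Q=Q'$, and $\m{flip}\,a\,x\in L\,Q\,Q'$ iff
$a\in Q$ and $x\in L\,(L\,Q\,Q')\,(L\,Q'\,Q)$. Hence $L\,\emptyset\,Q$ is
empty whenever $Q$ is nonempty.

The same holds for $L\,Q\,\emptyset$. If not, choose
$y\in L\,Q\,\emptyset$ of least rank, over all $A$ and all nonempty $Q$.
Then $y=\m{flip}\,a\,x$ with $x\in L\,(L\,Q\,\emptyset)\,\emptyset$.
Since $L\,Q\,\emptyset$ contains $y$, this contradicts minimality. But
for $Q=\El1$ we now have
$\m{same}\in L\,\emptyset\,\emptyset
=L\,(L\,Q\,\emptyset)\,(L\,\emptyset\,Q)$. So
$\m{flip}\,\m{tt}\,\m{same}$ lies in the empty set $L\,Q\,\emptyset$,
which is absurd. Thus:

\begin{proposition}
In the standard model of $\m W$, with subsets as predicates, the lifting
equations~\eqref{eq:sol} have no solution.
\end{proposition}

\section{Case Study: Running Generated Code}\label{sec:case}

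Truly nested GADTs arise when typed programs manipulate typed programs.
The following combinator language has operations for quoting, building,
and running code, in the style of the modal analysis of
staging~\cite{dp01}:
\[\begin{array}{l}
\m{data\ Tm} : \Set\to\Set\ \m{where}\\
\quad\m{const} : A\to\m{Tm}\,A\\
\quad\m k : \m{Tm}\,(A\to B\to A)\\
\quad\m s : \m{Tm}\,((A\to B\to C)\to(A\to B)\to A\to C)\\
\quad\m{app} : \m{Tm}\,(A\to B)\to\m{Tm}\,A\to\m{Tm}\,B\\
\quad\m{quote} : \m{Tm}\,A\to\m{Tm}\,(\m{Tm}\,A)\\
\quad\m{mkapp} : \m{Tm}\,(\m{Tm}\,(A\to B)\to\m{Tm}\,A\to\m{Tm}\,B)\\
\quad\m{run} : \m{Tm}\,(\m{Tm}\,A)\to\m{Tm}\,A
\end{array}\]
This GADT is truly nested. Its return indices are not linear, and they
mention $\m{Tm}$ on both sides of an arrow. We use subsets and the
standard model, in which $\m{const}$ is available at strictly positive
types and the other constructors at all types. Evaluation is the least
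relation between $\El(\m{Tm}\,A)$ and $\El A$ such that
\begin{gather*}
\m{const}\,a\Downarrow a\qquad\m k\Downarrow\lambda a\,b.\,a\qquad
\m s\Downarrow\lambda f\,g\,a.\,f\,a\,(g\,a)\qquad
\m{quote}\,t\Downarrow t\\[1ex]
\m{mkapp}\Downarrow\lambda t\,u.\,\m{app}\,t\,u\qquad
\frac{t\Downarrow f\quad u\Downarrow a}{\m{app}\,t\,u\Downarrow f\,a}
\qquad
\frac{t\Downarrow u\quad u\Downarrow v}{\m{run}\,t\Downarrow v}
\end{gather*}

We want to show that every term has a value. In the rule for $\m{run}$,
the term $u$ may have been built during evaluation. It need not be a
subterm of $t$, so induction on subterms gives no hypothesis about it.
Deep induction does. Following Tait's computability
method~\cite{tai67}, put
\[P\,Q=\{\,t\mid t\Downarrow v\text{ for some }v\in Q\,\}\]
We check that $P$ is inductive, abbreviating $\m{Arr}^\wedge Q\,Q'$ to
$Q\Rightarrow Q'$.
\begin{itemize}
\item If $a\in Q$, then $\m{const}\,a\in P\,Q$.
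\item The value of $\m k$ lies in $Q\Rightarrow Q'\Rightarrow Q$, and
that of $\m s$ lies in
$(Q\Rightarrow Q'\Rightarrow Q'')\Rightarrow(Q\Rightarrow Q')
\Rightarrow Q\Rightarrow Q''$.
\item If $t\Downarrow f$ with $f\in Q\Rightarrow Q'$, and $u\Downarrow a$
with $a\in Q$, then $\m{app}\,t\,u\Downarrow f\,a$ and $f\,a\in Q'$.
\item If $t\in P\,Q$, then $\m{quote}\,t\in P\,(P\,Q)$, since
$\m{quote}\,t\Downarrow t$.
\item By the case for $\m{app}$, the value of $\m{mkapp}$ lies in
$P\,(Q\Rightarrow Q')\Rightarrow P\,Q\Rightarrow P\,Q'$.
\item If $t\in P\,(P\,Q)$, then $t\Downarrow u$ and $u\Downarrow v$ for
some $u$ and some $v\in Q$. So $\m{run}\,t\in P\,Q$.
\end{itemize}
By Theorem~\ref{thm:struct}, every $t\in\El(\m{Tm}\,A)$ lies in
$P\,(A^P)$ and so has a value.

The same $P$ also carries invariants through generated code. For
example, let $\theta_{\mathbb N}$ be the set of even numbers. Suppose
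that each constant in a term $t\in\El(\m{Tm}\,\mathbb N)$ is an even
number or a function on $\mathbb N$ that preserves evenness. Then
$t\in\m{Tm}^\sharp\,\theta_{\mathbb N}$ by Theorem~\ref{thm:struct}, so
$t$ evaluates to an even number by Theorem~\ref{thm:main}.

\section{Conclusion}

The induction hypotheses of Johann and Ghiorzi suffice for all GADTs,
including truly nested ones, but their lifting equations do not. Solving
those equations over formal predicates gives a lifting whose rule is
always sound, which extends the known liftings, and which is the largest
possible for intensional predicates. It remains to mechanize the
construction, and to describe the largest sound lifting when predicates
are subsets.

\end{document}
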